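\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.4cm]{geometry}

\def\e{{\rm e}}
\def\d{\partial}
\def\eps{\varepsilon}
\def\mn{_{\mu\nu}}
\def\MN{^{\mu\nu}}
\def\ten#1{\times 10^{#1}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\cA{{\cal A}}
\def\cE{{\cal E}}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\cM{{\cal M}}
\def\cT{{\cal T}}

\begin{document}

\noindent{\Large\bf Nonlinear six-dimensional gravity and the Australian\\[5pt]
dipole in an exactly isotropic Universe}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
Existing models that derive a spatial dipole of the fine structure constant
$\alpha$ from extra dimensions treat it as a small perturbation of a
matter-free cosmology. Their published fits exceed the present bound on
violations of the equivalence principle by a factor of several hundred. We
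construct a model free of these shortcomings in six-dimensional gravity with
$R^2$ and Gauss--Bonnet terms, a Maxwell field and a two-form field. Its
compactification on a sphere has no ghosts or tachyons at any Kaluza--Klein
level, the gravitational constant does not vary, and $\alpha$ is governed by a
massless scalar whose coupling can be arbitrarily weak. The effective 4D
equations have exact FRW solutions, with any isotropic matter and a
cosmological constant, in which every comoving observer sees the same dipole
and no local drift of $\alpha$. Isotropy is an attractor among homogeneous
models. Current bounds admit an amplitude of about $5\ten{-6}$ at redshift 2,
about half the value first reported and close to a later combined fit.
\end{abstract}

\section{Introduction}

Whether the constants of physics take the same values throughout the Universe
is a question that any theory with extra dimensions has to face, since in such
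theories the observed couplings are functions of a dynamical geometry. A recent
review of the subject is \cite{uzan}.

The best known indication of a spatial variation concerns the fine structure
constant $\alpha$. Quasar spectra taken with the Keck and VLT telescopes were
fitted by the ``Australian dipole'' \cite{webb,beren}
\begin{equation}\label{dipole}
  \delta\alpha/\alpha_0=(1.10\pm0.25)\ten{-6}\,r_{\rm lt}\cos\psi ,
\end{equation}
with $r_{\rm lt}$ the light-travel distance in billions of light years (Gly)
and $\psi$ the angular distance from the dipole axis. The effect is not
established. Distortions of the wavelength scale may account for at least part
of it \cite{whit}, although a preference of $3.9\sigma$ was reported again in
\cite{wil}. Martins and Pinho \cite{mp}, fitting
$\delta\alpha/\alpha_0=\cA\cos\psi$ to the archival and the newer dedicated
measurements together, found
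\begin{equation}\label{MP}
  \cA=(5.6\pm1.8)\ten{-6},
\end{equation}
while the dedicated measurements alone show no dipole. We therefore keep the
amplitude free and ask how large it can be made.

Local experiments have meanwhile become very restrictive. Optical clocks give
\cite{clock}
\begin{equation}\label{clock}
  \dot\alpha/\alpha=(1.8\pm2.5)\ten{-19}\ {\rm yr}^{-1}.
\end{equation}
A light scalar that controls $\alpha$ also mediates a composition-dependent
force, and the MICROSCOPE result for the E\"otv\"os parameter is \cite{micro}
\begin{equation}\label{micro}
  \eta({\rm Ti,Pt})=[-1.5\pm2.3\,({\rm stat})\pm1.5\,({\rm syst})]\ten{-15},
\end{equation}
so that $|\eta|\le7\ten{-15}$ at two standard deviations.

Let us recall how the dipole has been modelled. In \cite{walls} a domain wall
separates regions with different values of $\alpha$. The scalar field is heavy
and escapes the local tests, but $\alpha$ is then a step function, and the wall
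has to cross our Hubble volume. Mariano and Perivolaropoulos \cite{mari}
obtained a smooth profile by placing the observer off the center of a
Hubble-size global monopole. In both cases the scalar fields and their coupling
to electromagnetism are postulated.

Bronnikov, Melnikov, Rubin and Svadkovsky \cite{bmrs} derived both the field
and its coupling from curvature-nonlinear multidimensional gravity, using the
reduction method of \cite{br}. Their dipole is a linear perturbation of a
slowly rolling cosmology without matter, expanded in powers of time around the
present epoch, and the drift of $\alpha$ is cancelled at the observer's
position by a condition on the initial data. Bronnikov and Skvortsova \cite{bs}
extended the construction to the Jordan frame. As we shall see, the fits
displayed in these papers give $|\eta|\approx3\ten{-12}$. Weakening the
coupling does not cure this by itself, because the gradient of the scalar must
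then be increased, and its anisotropic stress, invisible in a linear treatment,
distorts the cosmic microwave background (CMB).

It is known, on the other hand, that scalar gradients need not cause
anisotropic expansion. Their stress can be balanced by spatial curvature
\cite{carn} or by other gradients \cite{triad,geng}, and identity maps from
space onto the target of a sigma model have long been used as gravitational
sources \cite{sigma}. We also make use of the compactification on a sphere with
a monopole field due to Randjbar-Daemi, Salam and Strathdee \cite{rss}, in a
version with a flat direction like that of the Salam--Sezgin model \cite{ss}.

Here we show that a theory of gravity of the class used in \cite{bmrs},
supplemented with a two-form field, produces exactly the scalars needed to hide
a gradient of $\alpha$ from the metric, and that their coupling can be made as
weak as desired without any ghost or tachyon. To our knowledge, this gives the
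first model of a smooth dipole of several parts per million that respects
(\ref{clock}), (\ref{micro}) and the isotropy of the CMB, and it needs neither
screening nor a special position of the observer. Of the approximations made in
\cite{bmrs,bs}, only the low-energy reduction to four dimensions is kept.

The reduction is carried out in Sec.\,2, and Sec.\,3 proves the linear
stability of the extra dimensions. In Sec.\,4 we obtain the exact cosmological
solution and show that it is an attractor. Sec.\,5 derives the distribution of
$\alpha$ on the sky and compares it with the data, and Sec.\,6 sums up the
results and their limitations.

\section{Six-dimensional gravity and its reduction}

We use the signature $(-+\dots+)$, with positive scalar curvature for spheres,
and set the speed of light and $\hbar$ to unity. Let the action be
\begin{equation}\label{act}
  S=\int\!\sqrt{-g_6}\,d^6x\Bigl[F_1R+fR^2+c\,\cG
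   -\tfrac14F_{AB}F^{AB}-\tfrac1{12}\cH_{ABC}\cH^{ABC}\Bigr]+S_m ,
\end{equation}
where $\cG=R^2-4R_{AB}R^{AB}+R_{ABCD}R^{ABCD}$, $F_{AB}$ is the Maxwell field
and $\cH_{ABC}$ is the strength of a two-form potential. The constants are
parametrized as
\begin{equation}\label{par}
  f>0,\qquad c=-(1-\mu)f,\qquad 0<\mu\le1,\qquad F_1=-4\mu f\Lambda .
\end{equation}
Replacing $fR^2$ by $\Phi R-\Phi^2/(4f)$, with an auxiliary field $\Phi$, makes
all field equations of second order, since $\cG$ is a Lovelock density
\cite{love}.

Ordinary matter, described by $S_m$, is assumed to couple minimally to the 4D
components $g\mn$ and $A_\mu$ only, as it would on a test brane. Its low-energy
fermion masses and strong-interaction scale are taken to be fixed.

Consider the spherically symmetric configurations
\begin{equation}\label{ans}
\begin{aligned}
  &ds_6^2=g\mn(x)dx^\mu dx^\nu+\e^{2\beta(x)}d\Omega^2,\qquad
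   \Phi=u(x)\,\e^{-2\beta},\\
  &F=F^{(4)}+B\,\epsilon,\qquad \cH=\cH^{(4)}+\sqrt{48f}\,d\chi_2\wedge\epsilon .
\end{aligned}
\end{equation}
Here $d\Omega^2$ and $\epsilon$ are the metric and area form of the unit
two-sphere, and the unit of length is the radius $b=\e^\beta$ at the observer's
location. We choose the monopole strength to be
\begin{equation}\label{tune}
  B^2=8f .
\end{equation}
The reduction takes three steps.

\medskip\noindent
{\bf (a)} As in \cite{br,bmrs}, assign a small parameter $\eps$ to each 4D
derivative, count $\Lambda$ as $O(\eps^2)$, and drop the terms $O(\eps^4)$. We
have
\[
  R=R_4+2\e^{-2\beta}-4\Box\beta-6(\d\beta)^2,\qquad
  \cG=4\e^{-2\beta}R_4+O(\eps^4).
\]
The second formula holds because $\cG$ is a totally antisymmetrized product of
two Riemann tensors. The only component of order unity carries both sphere
indices, and so it can only multiply the 4D curvature. After an integration by
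parts, the Lagrangian per unit solid angle is
\begin{equation}\label{L4}
\begin{aligned}
  L={}&(u+4c)R_4+4\,\d u\!\cdot\!\d\beta-6u(\d\beta)^2
     -\frac{(u-4f)^2}{4f}\,\e^{-2\beta}+2F_1\\
   &-\tfrac14\e^{2\beta}F\mn F\MN-24f\e^{-2\beta}(\d\chi_2)^2
    -\tfrac1{12}\e^{2\beta}\cH_{\mu\nu\rho}\cH^{\mu\nu\rho},
\end{aligned}
\end{equation}
where (\ref{tune}) has turned $2u-u^2/(4f)-B^2/2$ into a complete square.

\medskip\noindent
{\bf (b)} Eliminate the massive field $u$. Its equation gives
$u=4f+O(\eps^2)$, and putting $u=4f$ changes $L$ only by $O(\eps^4)$.

\medskip\noindent
{\bf (c)} Solve the equation $d(\e^{2\beta}*\cH^{(4)})=0$ by
$\e^{2\beta}*\cH^{(4)}=\sqrt{48f}\,d\chi_3$. This standard dualization replaces
the last term of (\ref{L4}) by $-24f\e^{-2\beta}(\d\chi_3)^2$.

\medskip
The result is
\begin{equation}\label{eff}
\begin{aligned}
  S={}&\frac1{16\pi G}\int\!\sqrt{-g}\,d^4x\Bigl\{R_4-2\Lambda
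   -2K\bigl[(\d\beta)^2+\e^{-2\beta}(\d\chi_2)^2
   +\e^{-2\beta}(\d\chi_3)^2\bigr]\Bigr\}\\
   &-\pi\int\!\sqrt{-g}\,d^4x\,\e^{2\beta}F\mn F\MN+S_m ,
\end{aligned}
\end{equation}
with
\begin{equation}\label{const}
  \frac1{16\pi G}=16\pi\mu f,\qquad K=\frac3\mu,\qquad
  \frac{\alpha}{\alpha_0}=\e^{-2\beta}.
\end{equation}

No conformal mapping has been needed. Both $G$ and $\Lambda$ come from the
integral of the curvature over the sphere, which does not depend on its radius.
The Jordan and Einstein frames therefore coincide, and $\beta$ has no
potential. The three scalars are coordinates on the unit hyperbolic space
$\mathbb H^3$. The coupling of $\alpha$ to the normalized field $\sqrt K\beta$
is
\begin{equation}\label{de}
  d_e=\Bigl|\frac{d\ln\alpha}{d(\sqrt K\beta)}\Bigr|=\frac2{\sqrt K}
     =2\sqrt{\mu/3},
\end{equation}
which tends to zero with $\mu$.

The discarded terms are of order $fb^2\eps^4$, against $\mu f\eps^2$ for the
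Einstein term, so in cosmology the expansion parameter is $Kb^2H^2$, $H$ being
the Hubble rate. For $b\lesssim10^{-17}$ cm and the value $K\approx2\ten9$
needed below, it is at most about $10^{-81}$ today and $10^{-45}$ at
nucleosynthesis. In Secs.\,4 and 5, ``exact'' refers to the theory
(\ref{eff}).

\section{Stability of the extra dimensions}

A small $\mu$ means that the Gauss--Bonnet term almost cancels the 4D Einstein
term, and one may fear that some Kaluza--Klein mode then becomes a ghost or a
tachyon. Let us examine all of them, without the expansion in $\eps$. We put
$\Lambda=0$ and $S_m=0$. The product of Minkowski space and the unit sphere,
with $\Phi=4f$, $F=B\epsilon$ and $\cH=0$, is then an exact solution of the 6D
equations.

The two-form has no background value. It decouples at quadratic order and is an
ordinary free field of positive energy, whose squared masses are eigenvalues of
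the nonnegative Hodge Laplacian on the sphere.

The Gauss--Bonnet term enters the field equations through the tensor
\[
  -\tfrac18\,\delta^{ACDEF}_{BGHIJ}\,R^{GH}{}_{CD}\,R^{IJ}{}_{EF},
\]
which vanishes on the background. In its linearization one Riemann tensor takes
its background value and uses up both sphere indices, so all the remaining
indices are four-dimensional. What is left is four times the linearized 4D
Einstein tensor of $h\mn=\delta g\mn$, taken at a fixed point of the sphere.
Thus the only effect of $c\,\cG$ on the quadratic action is to add
$4cL_{\rm E}(h)$, where $L_{\rm E}$ is the quadratic part of $\sqrt{-g}R_4$.

We expand the perturbations in spherical harmonics $Y$ of unit mean square,
with $\Delta Y=-\lambda Y$ and $\lambda=\ell(\ell+1)$. Coordinate and gauge
transformations remove algebraically the traceless part of $\delta g_{ab}$ and
the parts of $\delta g_{\mu a}$ and $\delta A_a$ proportional to $\nabla_aY$.
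The background is invariant under the antipodal map combined with $A\to-A$, so
the remaining perturbations split into two independent sets.

The first set is
\[
  \delta g_{\mu a}=\lambda^{-1/2}V_\mu\,\epsilon_a{}^b\nabla_bY,\qquad
  \delta A_\mu=\sqrt{4f}\,W_\mu Y .
\]
It is not affected by $\cG$. The mass terms come from the Lie derivative of the
sphere metric along $\delta g_\mu{}^a$ and from the mixed component
$F_{\mu a}-\delta g_\mu{}^bF_{ba}$ of the Maxwell field. With $V\mn$ and $W\mn$
denoting the curls,
\begin{equation}\label{vec}
  \frac{L_2}{4f}=-\tfrac14V\mn V\MN-\tfrac14W\mn W\MN
   -\tfrac12(\lambda-2)V^2-\tfrac12\bigl(\sqrt\lambda\,W+\sqrt2\,V\bigr)^2 .
\end{equation}
The kinetic terms have the normal sign, and for $\ell\ge1$ the squared masses
are $\lambda\pm\sqrt{2\lambda}\ge0$, as in \cite{rss}. The zero modes at
$\ell=1$ are the $SO(3)$ gauge fields. At $\ell=0$ only the photon $W_\mu$ is
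present.

The second set consists of $h\mn Y$, a perturbation $\beta Y$ of the logarithm
of the radius, $\delta\Phi=4f\varphi Y$, and
$\delta A_a\propto\epsilon_a{}^b\nabla_bY$, normalized so that
$F_{ab}=B(1+sY)\epsilon_{ab}$. The metric keeps the block form (\ref{ans}), now
with dependence on all six coordinates, and its scalar curvature is
\begin{align*}
  R={}&R_4-4\Box\beta-6(\d\beta)^2\\
   &+\e^{-2\beta}\bigl[2-2\Delta\beta-2\Delta\Gamma-(\nabla\Gamma)^2
   -\tfrac14g^{\mu\rho}g^{\nu\sigma}\nabla g\mn\!\cdot\!\nabla g_{\rho\sigma}\bigr],
\end{align*}
where $\Gamma=\ln\sqrt{-g}$. Expanding the action to second order, we find
\begin{equation}\label{even}
\begin{aligned}
  \frac{L_2}{4f}={}&\mu L_{\rm E}(h)+\frac\lambda4\bigl(h^2-h\mn h\MN\bigr)
     +vR^{(1)}(h)+jh\\
   &+4\,\d v\!\cdot\!\d\beta-6(\d\beta)^2-\frac{(\d s)^2}\lambda
     +2\lambda\varphi\beta+4s\beta-s^2-v^2 ,
\end{aligned}
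\end{equation}
where
\[
  h=h^\mu_\mu,\qquad R^{(1)}=\d^\mu\d^\nu h\mn-\Box h,\qquad
  v=\varphi+2\beta,\qquad j=\lambda(\varphi+\beta)-s .
\]

For $\ell=0$ the field $s$ is absent. The shift
$h\mn\to h\mn-(v/\mu)\eta\mn$ separates the massless graviton and leaves
\[
  -6\bigl[\d(\beta-v/3)\bigr]^2
  -\Bigl(\frac3{2\mu}-\frac23\Bigr)(\d v)^2-v^2 .
\]
This describes the massless scalar of Sec.\,2 and a normal scalar with
$m^2=6\mu/(9-4\mu)>0$.

For $\ell\ge1$ we substitute $h\mn=\hat h\mn+w\,\eta\mn+\d_\mu\d_\nu C$. The
terms linear in $\hat h\mn$ are
\[
  \bigl(\mu w+v-\tfrac12\lambda C\bigr)R^{(1)}(\hat h)
  +\bigl(\tfrac32\lambda w+j\bigr)\hat h ,
\]
and they vanish for $w=-2j/(3\lambda)$ and $C=2(\mu w+v)/\lambda$. Then
$\hat h\mn$ is a free Fierz--Pauli field with the normal sign and
$m^2=\lambda/\mu$. The function $C$ cancels from the remaining terms, which are
\[
  \tfrac32\mu(\d w)^2+3\,\d v\!\cdot\!\d w-3\lambda w^2
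\]
plus the second line of (\ref{even}). Let us introduce $X=s/\lambda$ and
$E=w+\varphi/2$, so that
\[
  \beta=X-\tfrac32E-\tfrac14\varphi,\qquad v=2X-3E+\tfrac12\varphi .
\]
The scalar Lagrangian then becomes a sum of squares:
\begin{equation}\label{squares}
\begin{aligned}
  -\frac{L_2}{4f}={}&(\lambda-2)(\d X)^2+3(\d E)^2+\tfrac54(\d\varphi)^2
    +\tfrac32(1-\mu)\bigl[\d(E-\tfrac12\varphi)\bigr]^2\\
   &+\bigl[(\lambda-2)X+3E-\tfrac12\varphi\bigr]^2
    +\lambda\bigl(3E^2+\tfrac54\varphi^2\bigr).
\end{aligned}
\end{equation}
For $\ell\ge2$ and $\mu\le1$, both the kinetic matrix and the mass matrix are
positive definite. For $\ell=1$ the field $X$ drops out, as required by the
residual coordinate freedom along the conformal Killing vectors of the sphere,
and both matrices are positive definite in $E$ and $\varphi$. As a check,
putting $\mu=1$ and deleting $\varphi$ gives
$m^2=\lambda+\frac12\pm\frac12\sqrt{1+12\lambda}$ for $\ell\ge2$, the known
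scalar spectrum of the Einstein--Maxwell compactification \cite{rss}.

We conclude that {\it for every $0<\mu\le1$ the complete linear spectrum is
free of ghosts and tachyons.} The massless fields are those of (\ref{eff}) and
the $SO(3)$ vectors, which are consistently set to zero. All other modes lie
above a gap, as the reduction of Sec.\,2 requires.

\section{The cosmological model}

Let matter be any mixture of comoving perfect fluids that do not act as sources
of $\beta$, for instance dark matter and radiation (for which $F\mn F\MN$
averages to zero). The very small source due to baryons is estimated in
Sec.\,5. We denote by $\rho$ and $p$ the total density and pressure multiplied
by $8\pi G$, with $\Lambda$ included, and by $T\mn$ the corresponding stress
tensor. The equations following from (\ref{eff}) are
\begin{align}
  &R\mn=2K\bigl(\d_\mu\beta\,\d_\nu\beta
    +\e^{-2\beta}\d_\mu\chi_I\,\d_\nu\chi_I\bigr)+T\mn-\tfrac12g\mn T,
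    \label{ein}\\
  &\Box\beta=-\e^{-2\beta}\d\chi_I\!\cdot\!\d\chi_I,\qquad
    \nabla^\mu(\e^{-2\beta}\d_\mu\chi_I)=0,\label{sc}
\end{align}
where $I=2,3$ and repeated indices are summed. We take
\begin{equation}\label{sol}
\begin{aligned}
  &ds^2=-dt^2+a^2(t)\bigl[dx^2+\e^{-2kx}(dy^2+dz^2)\bigr],\\
  &\beta=kx,\qquad \chi_2=ky,\qquad \chi_3=kz ,
\end{aligned}
\end{equation}
with an arbitrary constant $k>0$. The expression in square brackets is the
metric of constant curvature $-k^2$, so (\ref{sol}) is an open FRW space-time.

Since $\sqrt{-g}=a^3\e^{-2kx}$, both sides of the first equation in (\ref{sc})
equal $-2k^2/a^2$. The equations for $\chi_I$ hold because their coefficients
do not depend on $y$ and $z$. The bracket in (\ref{ein}) has no time components
and equals $k^2/a^2$ times the spatial metric. The scalars thus act as a
perfect fluid with $\rho_g=3Kk^2/a^2$ and $p_g=-\rho_g/3$, and all field
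equations reduce to
\begin{equation}\label{fried}
  H^2\equiv\frac{\dot a^2}{a^2}=\frac\rho3+\frac{(K+1)k^2}{a^2},\qquad
  \dot\rho=-3H(\rho+p).
\end{equation}
Hence {\it (\ref{sol}) is an exact solution for every $k$ and every equation of
state.} For radiation, dust and $\Lambda>0$, with $a=1$ at present,
\begin{equation}\label{hist}
  \frac{H^2}{H_0^2}=\frac{\Omega_r}{a^4}+\frac{\Omega_m}{a^3}
   +\frac{\Omega_g(1+1/K)}{a^2}+\Omega_\Lambda,\qquad
  \Omega_g=\frac{Kk^2}{H_0^2}.
\end{equation}
This covers the radiation, matter and accelerated stages. The curvature
parameter is $\Omega_g/K$, so space is practically flat at large $K$.

The three gradients in (\ref{sol}) are orthogonal and of equal size. Let us
show that this need not be arranged by hand. (Isotropization of elastic media
in Bianchi I models was studied in \cite{calo}.) Consider the Bianchi V
configurations
\begin{equation}\label{BV}
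\begin{aligned}
  &ds^2=-dt^2+\gamma_{ij}(t)\,\omega^i\omega^j,\qquad
   \omega^i=(dx,\ \e^{-kx}dy,\ \e^{-kx}dz),\\
  &\beta=kx+\zeta_1(t),\qquad \chi_2=ky+\e^{kx}\zeta_2(t),\qquad
   \chi_3=kz+\e^{kx}\zeta_3(t),
\end{aligned}
\end{equation}
with matter at rest and $\rho\ge0$. Let $H=\dot a/a$ now be the mean expansion
rate and $\sigma_{ij}$ the shear. In a nonrotating orthonormal frame $e^i$ we
write
\[
  \theta^1=d\beta,\qquad \theta^I=\e^{-\beta}d\chi_I,\qquad
  \theta^M=\pi^Mdt+P^M_i\,e^i\quad(M=1,2,3).
\]
The quantities $\pi^M$ and the invertible matrix $P$ depend on $t$ only. Put
$N=P^1$, $n=N/|N|$ and $S_{ij}=P^M_iP^M_j$. The spatial sections have constant
curvature $-|N|^2$, and the spatial divergence of the shear is
$-3\sigma_{ij}N_j$ (see, e.g., \cite{we}). The identities $d\theta^1=0$ and
$d\theta^I=-\theta^1\wedge\theta^I$, together with (\ref{ein}), give
\begin{align}
  &\dot N=-(H+\sigma)N,\qquad
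   \dot P^I=-(H+\sigma)P^I-\pi^1P^I+\pi^IN,\label{P}\\
  &\dot\sigma+3H\sigma=2K\bigl(S-\tfrac13\tr S\bigr),\label{shear}\\
  &2K\pi^MP^M_i=-3\sigma_{ij}N_j,\label{mom}\\
  &\cE\equiv3H^2-\rho=\cT+3|N|^2+K\tr S,\qquad
   \cT\equiv\tfrac12\sigma_{ij}\sigma_{ij}+K\pi^M\pi^M,\label{ham}\\
  &\dot H=-H^2-\tfrac23\cT-\tfrac16(\rho+3p).\label{ray}
\end{align}
By (\ref{ham}), an initially expanding model keeps expanding. The solution
(\ref{sol}) corresponds to $\sigma=0$ and $S_{ij}\propto\delta_{ij}$.

We begin with small anisotropies of general form, writing
$S_{ij}=\frac13\tr S\,(\delta_{ij}-2\xi_{ij})$. We rotate the frame so as to
keep $P$ symmetric and positive. The angular velocity required is of first
order, so it enters the equations for $\xi$ and $\sigma$ only at second order.
To first order, (\ref{mom}) gives $\pi^M=-3\sigma_{1M}/(2K)$, and (\ref{P})
then gives
\[
  \dot\xi=\Bigl(1+\frac\nu{4K}\Bigr)\sigma .
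\]
Here $\nu=4$ for the component $\xi_{11}$, $\nu=3$ for $\xi_{12}$ and
$\xi_{13}$, and $\nu=0$ for $\xi_{23}$ and $\xi_{22}-\xi_{33}$. With
(\ref{shear}) we obtain
\begin{equation}\label{lin}
  \ddot\xi+3H\dot\xi+(4K+\nu)\frac{k^2}{a^2}\,\xi=0 .
\end{equation}
The quantity $a^2\dot\xi^2+(4K+\nu)k^2\xi^2$ has the derivative
$-4Ha^2\dot\xi^2$, so it never grows, whatever the matter content.

When the gradients dominate ($\rho=p=0$), we have $a=\sqrt{K+1}\,kt$ and
\begin{equation}\label{rate}
  \xi\propto a^{-1\pm i\varpi},\qquad \varpi^2=\frac{3K+\nu-1}{K+1}>0 .
\end{equation}
In this case the full equations form a smooth autonomous system for the ten
variables $\xi$ and $\sigma/H$, with $\ln a$ as time. By (\ref{rate}), its
linearization at the origin is diagonalizable and all eigenvalues have real
part $-1$. Consequently, {\it at $\rho=p=0$ every solution (\ref{BV}) that
starts close enough to isotropy tends to (\ref{sol}), with anisotropy
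$O(1/a)$.}

Large anisotropies can be treated for models invariant under a half-turn about
the $x$ axis, that is, for $\gamma_{1I}=\zeta_I=0$. This class includes all
diagonal models. Applying twice the inequality between arithmetic and geometric
means, we have
\begin{equation}\label{amgm}
  3|N|^2+K\tr S\ \ge\ 3|N|^2+3K|\det P|^{2/3}\ \ge\ \cM ,
\end{equation}
where
\[
  \cM=3(K+1)\bigl(|N|^2|\det P|^{2K/3}\bigr)^{1/(K+1)} .
\]
Both inequalities become equalities if and only if $S_{ij}\propto\delta_{ij}$.
Hence $D=\cE/\cM-1$ is nonnegative and vanishes only for the isotropic
solution. From (\ref{P}),
\[
  (\ln|N|)^{\displaystyle\cdot}=-H-\sigma_{nn},\qquad
  (\ln|\det P|)^{\displaystyle\cdot}=-3H-2\pi^1 .
\]
In the present class $\pi^I=0$, so (\ref{mom}) gives $2K\pi^1=-3\sigma_{nn}$,
and therefore $\dot\cM=-2H\cM$. On the other hand, (\ref{ray}) and the
conservation of matter give $\dot\cE=-2H\cE-4H\cT$. Thus
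\begin{equation}\label{mono}
  \dot D=-4H\cT/\cM\le0
\end{equation}
for any matter content. The function $D$ is an analogue of the reduced
Hamiltonian of Fischer and Moncrief \cite{fm}.

For $\rho=p=0$ the variables $P/\sqrt\cM$ and $\sigma/\sqrt\cM$ obey an
autonomous system in $\ln a$. The sets $D\le{\rm const}$ are compact:
(\ref{ham}) bounds both variables, and the definition of $\cM$ then bounds the
determinant away from zero. On the limit set of any orbit $D$ is constant, so
$\sigma\equiv0$ there by (\ref{mono}), and $S_{ij}\propto\delta_{ij}$ by
(\ref{shear}). Therefore {\it in this class every expanding model with
$\rho=p=0$ tends to (\ref{sol}), however large its initial anisotropy, and in
the presence of matter $D$ can never increase.}

The function $D$ directly controls the anisotropy of redshifts. Indeed,
$\sigma_{ij}\sigma_{ij}\le2D\cM$ with $\cM\approx3\Omega_gH_0^2/a^2$, so the
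direction-dependent part of $\ln(1+z)$ is at most
$\sqrt{6\Omega_gD}\,H_0\int dt/a$, with $D$ taken at emission. For the CMB and
$\Omega_g=0.01$ this is about $0.8\sqrt D$. As an estimate, an early
gradient-dominated stage in which $a$ grows by a factor of order $10^5$ is
enough to bring it down to $10^{-5}$.

\section{Spatial variations of $\alpha$}

By (\ref{const}) and (\ref{sol}),
\begin{equation}\label{alpha}
  \alpha=\alpha_0\,\e^{-2kx}.
\end{equation}
Thus $\alpha$ is strictly constant along every comoving world line. Let us find
what an observer sees on the sky.

In the comoving spatial metric $\bar\gamma_{ij}$ of (\ref{sol}), the function
$\e^{-kx}$ satisfies $\nabla_i\nabla_j\e^{-kx}=k^2\bar\gamma_{ij}\e^{-kx}$.
Light rays project onto geodesics of this metric, so along any line of sight
$d^2\sqrt\alpha/dr^2=k^2\sqrt\alpha$, where
\[
  r(z)=\int_0^z\frac{dz'}{H(z')}
\]
is the comoving distance to redshift $z$. At the observer,
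$d\ln\sqrt\alpha/dr=k\cos\psi$, with $\psi$ measured from the direction in
which $\alpha$ grows. It follows that
\begin{equation}\label{sky}
\begin{aligned}
  \frac{\alpha(z,\psi)}{\alpha_0}&=(\cosh kr+\sinh kr\,\cos\psi)^2\\
   &=1+\tfrac43\sinh^2kr+\sinh2kr\,\cos\psi
     +\tfrac23\sinh^2kr\,P_2(\cos\psi),
\end{aligned}
\end{equation}
where $P_2$ is the Legendre polynomial. This formula holds at all redshifts and
for every comoving observer, with $\alpha_0$ the local value. The dipole
amplitude is $\cA=\sinh2kr$, the monopole and quadrupole corrections are of
order $\cA^2$, and all higher multipoles vanish. Redshifts and distances are
exactly isotropic.

Using (\ref{de}) and (\ref{hist}), we can write the present gradient as
\begin{equation}\label{grad}
  |\nabla\ln\alpha|=2k=d_e\sqrt{\Omega_g}\,H_0 .
\end{equation}
This is the best possible value in the following sense. Take any number of
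light scalars with the Lagrangian $R_4-2G_{MN}(\phi)\,\d\phi^M\!\cdot\d\phi^N$,
a positive definite $G_{MN}$, any potential and any function $\alpha(\phi)$.
Let $d_e$ be the local norm of $d\ln\alpha$ in the metric $G_{MN}$. If the
scalar stress is isotropic, then
$G_{MN}\d_i\phi^M\d_j\phi^N=\Omega_gH_0^2\delta_{ij}$ at present, where
$\Omega_g$ is the density parameter of the gradient energy. The Cauchy--Schwarz
inequality gives $|\nabla\ln\alpha|\le d_e\sqrt{\Omega_g}H_0$, and (\ref{grad})
attains this bound.

Let us now make numerical estimates. According to Damour and Donoghue \cite{dd},
a massless scalar coupled only to $\alpha$ multiplies the Newtonian force
between two bodies by $1+d_e^2Q_1Q_2$, where, for an element with atomic number
$Z$ and mass number $A$,
\[
  Q=\frac{\d\ln m}{\d\ln\alpha}\approx
   \Bigl[-1.4+8.2\frac ZA+7.7\frac{Z(Z-1)}{A^{4/3}}\Bigr]\ten{-4}.
\]
For an Earth made of 32\% iron and 68\% silica, $Q_\oplus\approx1.9\ten{-3}$,
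and for the MICROSCOPE alloys $Q_{\rm Pt}-Q_{\rm Ti}\approx1.9\ten{-3}$
\cite{berge}. Thus
\begin{equation}\label{eta}
  |\eta|\approx3.6\ten{-6}\,d_e^2 ,
\end{equation}
and (\ref{micro}) is satisfied for
\begin{equation}\label{range}
  d_e\lesssim4.4\ten{-5},\qquad K\gtrsim2\ten9,\qquad \mu\lesssim1.5\ten{-9}.
\end{equation}
The whole of this range is stable by Sec.\,3. For comparison, the fits shown in
\cite{bmrs,bs} have $\alpha\propto\e^{-12\beta}$ and a kinetic coefficient
$1.6\ten8$ in place of our $K$. Even with matter coupled to the Einstein-frame
metric, this gives $d_e^2=9\ten{-7}$ and $|\eta|\approx3\ten{-12}$.

The gradient energy affects the expansion in the same way as a network of
static strings. For such a component added to the $\Lambda$CDM model, Cheng,
Di Valentino and Visinelli \cite{cheng} obtain the 95\% upper limit $0.047$
from the CMB alone, and limits between $0.008$ and $0.011$ when baryon acoustic
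oscillations are included, with or without supernovae. Their treatment of
perturbations is not specific to our fields, but the expansion law is the same,
and we adopt $\Omega_g\lesssim0.01$. From (\ref{grad}) and (\ref{eta}),
\begin{equation}\label{amp}
  \cA(z)\approx4.4\ten{-6}\Bigl(\frac{|\eta|}{7\ten{-15}}\Bigr)^{1/2}
   \Bigl(\frac{\Omega_g}{0.01}\Bigr)^{1/2}H_0r(z).
\end{equation}
For $\Omega_m=0.31$ one has $H_0r\approx1.0$ at $z=1.5$ and $H_0r\approx1.2$ at
$z=2$. At these typical absorber redshifts the model therefore admits
amplitudes up to $4.4\ten{-6}$ and $5.3\ten{-6}$, both within one standard
deviation of (\ref{MP}).

The central value of (\ref{dipole}), about $1.2\ten{-5}$ at $z=2$, would
require $\Omega_g\approx0.05$. This is at the limit set by the CMB alone and is
excluded by the combined data if the remaining dark energy is a constant. By
the inequality following (\ref{grad}), no other choice of light scalars with
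isotropic stress, coupled only to $\alpha$, can lower the required $\Omega_g$.

We can also estimate what is gained by isotropy. If only $\beta$ had a
gradient, as in \cite{bmrs,bs}, the shear in a flat dust-dominated model would
obey $\dot\sigma_{nn}+3H\sigma_{nn}=\frac43Kk^2/a^2$. It would produce a CMB
quadrupole $\int\sigma_{nn}dt=\frac8{15}Kk^2/H_0^2$, and keeping this near
$10^{-5}$ would require $Kk^2/H_0^2\lesssim2\ten{-5}$ instead of $0.01$. At
equal $\eta$, the present model thus allows a dipole about twenty times larger.

It remains to check the other local tests. We take the largest admissible
gradient, $2k\approx3.1\ten{-7}$ Gly$^{-1}$ (for $H_0^{-1}=14.4$ Gly). A
laboratory sees a drift of $\alpha$ because it moves through the static pattern
(\ref{alpha}), as pointed out in \cite{beren}. The solar velocity of 369 km/s
gives
\begin{equation}\label{drift}
  \dot\alpha/\alpha\approx3.8\ten{-19}\cos\vartheta\ {\rm yr}^{-1},
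\end{equation}
where $\vartheta$ is the angle between this velocity and the dipole axis. Since
$\cos\vartheta\approx0.07\pm0.1$ for the reported axis \cite{beren}, this is
well within (\ref{clock}). Over geological times, the motion of the Galaxy at
about 600 km/s gives a mean drift below $10^{-18}$ yr$^{-1}$, against Oklo
limits of order $10^{-17}$ yr$^{-1}$ \cite{uzan}.

Finally, the mass of the cosmic baryons depends on $\alpha$, with
$Q\approx6\ten{-4}$, an effect omitted in Sec.\,4. It induces a drift of order
$d_e^2Q\,\Omega_bH_0\lesssim10^{-23}$ yr$^{-1}$ and baryon velocities of order
$2kQ/H_0\sim3\ten{-9}$. The deviation of the post-Newtonian parameter $\gamma$
from unity is of order $d_e^2Q^2\sim10^{-15}$. All three effects are
negligible.

\section{Conclusion}

We have obtained a dipole of $\alpha$ from nonlinear multidimensional gravity
as an exact solution of the effective 4D equations, valid throughout the
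radiation, matter and accelerated stages. The metric is exactly FRW, $G$ is
constant, and every comoving observer sees the pattern (\ref{sky}) and no local
drift. The compactification is free of ghosts and tachyons however weak the
scalar coupling is, and the isotropy of the gradients is an attractor in the
sense established in Sec.\,4.

The model ties together three independently measurable quantities through
(\ref{amp}). A dipole of about $5\ten{-6}$ requires both the E\"otv\"os
parameter and the $a^{-2}$ term in the expansion law to lie near their present
limits. A null free-fall experiment at the level $10^{-17}$ would restrict the
amplitude at $z=2$ to $2\ten{-7}$.

Several limitations should be stated. The model reaches the amplitude
(\ref{MP}) but, under all current bounds, only about half the central value of
(\ref{dipole}), and we have compared it with published amplitudes without
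refitting the quasar data. The relation (\ref{tune}) and the absence of other
contributions to the potential of $\beta$ are tunings of the cosmological
constant type. Neither they nor the smallness of $\mu$ are explained, and
quantum corrections have not been considered. The coupling of ordinary matter
has been assumed rather than derived. The attractor property has been proved
for homogeneous models only. Lastly, as with observable spatial curvature, a
value $\Omega_g\sim0.01$ today requires that inflation did not last much longer
than is needed to solve the horizon problem.

\end{document}
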